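\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem*{COR}{Corollary}
\theoremstyle{definition}
\newtheorem*{RMK}{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}_p}
\newcommand{\B}{\mathcal{B}_p}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\large A BANACH ALGEBRA WHICH IS PRIMITIVE ON ONE SIDE ONLY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
{\small\noindent
{\it Abstract}\quad
We construct a Banach algebra which is left-primitive but not right-primitive,
answering a question of Bonsall and Duncan. The algebra is unital, is generated
by two elements, and can be taken isomorphic as a Banach space to $\ell^p$ for
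any $1\le p<\infty$. In particular, there is a closed algebra of operators on a
separable Hilbert space with this property. In an appendix we settle the two
candidates proposed by Crabb, Duncan and McGregor: both of their completions of
the semigroup algebra with relation $yx=xy^2$ are primitive on both sides.}

\vspace{2ex}
{\small\noindent
{\it Keywords:} Banach algebra; left-primitive; right-primitive;
weighted semigroup algebra; operator algebra}

\vspace{2ex}
{\small\noindent
2020 {\it Mathematics subject classification:} Primary 46H20; Secondary 16D60, 46H15}

\section{Introduction}

An algebra is left-primitive if it has a faithful irreducible left module, and
right-primitive if it has a faithful irreducible right module. Irreducibility is
meant here in the algebraic sense. Bergman \cite{Be} showed in 1964 that the two
conditions differ for rings, and other examples are due to Jategaonkar \cite{Ja}
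and Irving \cite{Ir}. The conditions agree for any algebra with an involution,
and so for $C^*$-algebras (see, for example, \cite[Section 2]{AbTo}). Bonsall and
Duncan \cite{BoDu} asked in 1967 whether they agree for all Banach algebras.

The closest work on this question that we know of is that of Crabb, Duncan and
McGregor \cite{CDM}. They started from one of Irving's examples, the algebra
$\C S$ of the monoid $S$ generated by $x$ and an invertible $y$ with $yx=xy^2$,
which is left-primitive but not right-primitive. They proved that two natural
completions of it, $A=\ell^1(S)$ and a larger algebra $B$, are left-primitive
\cite[Theorem 2.1]{CDM}, and left open whether either is right-primitive.

Our main result, Theorem~\ref{thm main}, answers the question of Bonsall and
Duncan in the negative. {\it For each $p$ with $1\le p<\infty$ there is a unital
Banach algebra, generated by two elements and isomorphic to $\ell^p$ as a Banach
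space, which is left-primitive but not right-primitive.} The case $p=2$ gives a
closed algebra of Hilbert space operators. The number of generators is the least
possible, since one generator gives a commutative algebra.

The example comes from a weighted semigroup algebra with a decreasing chain of
non-zero ideals $J_n$. There are elements $z_n\in J_n$ which fix a common vector
in a left module, and this leads to left-primitivity. On the right we show that,
if $a\in J_0$ fixes a non-zero vector of an irreducible module, then the module
is annihilated by $J_n$ as soon as $n\geq \|a\|$. The asymmetry has a simple
source. The backward shift has eigenvectors, whereas multiplication by $1-g$ is
injective on analytic functions whenever $g(0)=0$. In Section~\ref{sec semigroup}
we introduce the semigroup and prove a uniform version of this injectivity in
several variables. In Section~\ref{sec rep} we choose the weight and study the
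modules.

In Section~\ref{sec appendix} we return to $A$ and $B$, and show that neither is
an example: both are right-primitive. This disproves the conjecture at the end
of \cite[Section 2]{CDM} on the irreducible right modules of $B$. We also answer
the question about left modules which accompanies that conjecture.

Several devices are borrowed. Starting from a relation $va=v$, and then choosing
an ideal which depends on $a$, is Irving's strategy as presented in
\cite[Section 3]{CDM}. Proving primitivity by means of a one-sided ideal
comaximal with all non-zero ideals is a method familiar from Formanek \cite{Fo}.
Weights which satisfy an inequality such as (\ref{eq weight}) are a standard
tool, going back at least to Varopoulos \cite{Va}. The passage of primitivity to
and from a corner is also known (see \cite{LRS}); we include the short argument.

All algebras are complex, and $\Zp=\{0,1,2,\dots\}$. An irreducible module of a
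unital Banach algebra is the quotient by a maximal one-sided ideal. We always
give it the quotient norm, so that it is a Banach space on which the action is
contractive, and its annihilator is a closed ideal.

\section{A semigroup of partial shifts}\label{sec semigroup}

Let $\Omega$ be the set of sequences in $\Zp$ with finitely many non-zero terms.
For $i$ in $\Omega$ or in $\Zp^n$, let $|i|$ be the sum of the entries. We regard
$\Zp^0$ as a single point. Given $n\ge0$, $i,j\in\Zp^n$ and $m\ge1$, let
$[i,j,m]$ be the partial injection
\[
(i,k,\gamma)\longmapsto(j,k+m,\gamma)\qquad(k\in\Zp,\ \gamma\in\Omega)
\]
of $\Omega$. We call $n$ its {\it level}. Let $\Sigma$ be the set of all these
maps, and let $0$ denote the empty map. Maps are written on the right. An element
of level less than $n$ involves only the first $n$ coordinates, so it also acts
as a partial injection of $\Zp^n$.

If $s=[i,j,m]$ and $t=[i',j',m']$ have levels $n$ and $n'$, then
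\[
st=\begin{cases}
[i,j',m+m']&\text{if $n=n'$ and $j=i'$},\\
[k,j',m']&\text{if $n<n'$ and $ks=i'$ with $k\in\Zp^{n'}$},\\
[i,jt,m]&\text{if $n>n'$ and $jt$ is defined},\\
0&\text{otherwise}.
\end{cases}
\]
Thus $\Sigma\cup\{0\}$ is a semigroup. For $s=[i,j,m]$ put $g(s)=|i|$ and
$h(s)=|j|+m$. When $st\ne0$, its level is the larger of the two levels, and
\begin{equation}\label{eq subadd}
g(st)\le g(s)+g(t),\qquad h(st)\le h(s)+h(t).
\end{equation}
If $\alpha s=\beta$ and $s$ has level $n$, then the last place at which $\alpha$
and $\beta$ differ is $n+1$. Hence $s$ is determined by the single pair
$(\alpha,\beta)$. It follows that
\begin{equation}\label{eq cancel}
st=st'\neq0\ \Longrightarrow\ t=t',\qquad ts=t's\ne0\ \Longrightarrow\ t=t'.
\end{equation}

For $r=(r_1,\dots,r_n)\in[2,3]^n$, let $X_r$ be the Banach space of functions
$F:\Zp^n\to\C$ with
\[
\|F\|_r=\sum_k|F(k)|\,r_1^{k_1}\cdots r_n^{k_n}<\infty .
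\]
We write $\|F\|_{(2)}$ and $\|F\|_{(3)}$ when all the $r_i$ equal $2$ or all
equal $3$. An element $s$ of level less than $n$ acts on the right of $X_r$ by
setting $(Fs)(ks)=F(k)$, with $Fs=0$ off the range of $s$. This operator has norm
at most $2^{-g(s)}3^{h(s)}$.

For $N>0$, let $\Gamma_n(N)$ be the set of formal sums $b=\sum b_ss$, taken over
the elements of level less than $n$, such that $|b_s|\le N4^{-h(s)}$. This is a
product of closed discs, and we give it the compact product topology. The sum of
$2^{-g(s)}(3/4)^{h(s)}$ over these $s$ is finite. Hence each $b\in\Gamma_n(N)$
defines a bounded operator on $X_r$, and this operator depends on $b$
continuously in norm.

We use the analytic Fredholm theorem in the following form
\cite[Corollary 2]{Ka}. If $K(\zeta)$ is a holomorphic family of compact
operators on a Banach space, defined on an open disc $U$, and $1-K(\zeta)$ is
invertible at one point, then it is invertible except on a set with no
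accumulation point in $U$.

\begin{LEM}\label{lem inverse}
For each $b\in\Gamma_n(N)$ there are $r\in[2,3]^n$ and a bounded operator $Q$ on
$X_r$ such that $F(1-b)Q=F$ for all $F\in X_r$.
\end{LEM}

\begin{proof}
We use induction on $n$. For $n=0$ the space is $\C$ and $b=0$. Let $n\ge1$, and
let $b'\in\Gamma_{n-1}(N)$ be the part of $b$ of level less than $n-1$. Choose
$r'\in[2,3]^{n-1}$ and an operator $Q'$ on $X_{r'}$ with $(1-b')Q'=1$.

For $i,j\in\Zp^{n-1}$, let $P_{ij}$ be the rank-one operator
$F\mapsto F(i)\delta_j$ on $X_{r'}$, where $\delta_j$ is the point mass at $j$.
Its norm is at most $2^{-|i|}3^{|j|}$. The series
\[
T(\zeta)=\sum_{i,j\in\Zp^{n-1}}\ \sum_{m\ge1}b_{[i,j,m]}\,\zeta^mP_{ij}
\]
therefore defines a holomorphic family of compact operators for $|\zeta|<4$, and
$T(0)=0$. By the analytic Fredholm theorem we can choose $r_n\in[2,3]$ so that
$1-T(\zeta)Q'$ is invertible on an open annulus containing the circle
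$|\zeta|=r_n$. On this annulus put $G(\zeta)=Q'(1-T(\zeta)Q')^{-1}$. Then
\[
(1-b'-T(\zeta))\,G(\zeta)=1,
\]
and the Laurent coefficients of $G$ satisfy
$\sum_{k\in\mathbb{Z}}\|G_k\|r_n^k<\infty$.

Let $r=(r',r_n)$. Identify $F\in X_r$ with the $X_{r'}$-valued power series
$\sum_{k\ge0}F(\cdot,k)\zeta^k$, so that
$\|F\|_r=\sum_k\|F(\cdot,k)\|_{r'}\,r_n^k$. The operator $1-b$ becomes right
multiplication by $1-b'-T(\zeta)$. Let $Q$ be the operator which multiplies on
the right by $G(\zeta)$ and then discards the negative powers of $\zeta$. Its
norm is at most $\sum\|G_k\|r_n^k$, and $F(1-b)Q=F$.
\end{proof}

The radius $r$ depends on $b$. By giving up some radius we obtain an estimate
which is uniform in $b$.

\begin{LEM}\label{lem uniform}
For each $n\ge1$ there is a constant $C_n>0$ such that
\[
\|F\|_{(2)}\le C_n\|F(1-b)\|_{(3)}
\]
whenever $b\in\Gamma_n(n)$ and $\|F\|_{(3)}<\infty$.
\end{LEM}

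\begin{proof}
Fix $b_0\in\Gamma_n(n)$, with $r$ and $Q$ as in Lemma~\ref{lem inverse}. For all
$b$ in some neighbourhood of $b_0$, the operator $b-b_0$ on $X_r$ has norm at
most $1/(2\|Q\|)$. For such $b$ we have
$\|F\|_r\le\|Q\|\,\|F(1-b)\|_r+\frac12\|F\|_r$, and so
\[
\|F\|_{(2)}\le\|F\|_r\le2\|Q\|\,\|F(1-b)\|_r\le2\|Q\|\,\|F(1-b)\|_{(3)}.
\]
Finitely many of these neighbourhoods cover $\Gamma_n(n)$.
\end{proof}

\section{Representation theory for the Banach algebras $\A$ and $\B$}\label{sec rep}

The constants $C_n$ were obtained without reference to any weight, so we may use
them to define one. Choose $1=\epsilon_0\ge\epsilon_1\ge\epsilon_2\ge\cdots>0$
with
\begin{equation}\label{eq eps}
2n\,8^nC_n\,\epsilon_n\le1\qquad(n\ge1).
\end{equation}
For $s$ of level $n$ put
\[
\Lambda(s)=g(s)+h(s)+L_n,\qquad f(s)=\exp\big(-\tfrac12\sqrt{\Lambda(s)}\,\big),
\qquad\omega(s)=4^{h(s)}\exp\sqrt{\Lambda(s)} .
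\]
Here $L_n\ge0$ is taken so large that the sum of $f(s)$ over all $s$ of level $n$
is at most $2^{-n-2}\epsilon_n$. This is possible by dominated convergence, since
the number of $s$ of level $n$ with $g(s)+h(s)=k$ grows polynomially in $k$.

By (\ref{eq subadd}), $\Lambda(st)\le\Lambda(s)+\Lambda(t)$ when $st\neq0$. Since
$\sqrt{u+u'}\le\sqrt u+\frac12\sqrt{u'}$ for $u\ge u'\ge0$, we obtain
\begin{equation}\label{eq weight}
\omega(st)\le\big(f(s)+f(t)\big)\,\omega(s)\,\omega(t)\qquad(st\ne0).
\end{equation}

Fix $p$ with $1\le p<\infty$. Let $J_0$ be the Banach space of sums
$a=\sum_{s\in\Sigma}a_ss$ with
\[
\|a\|=\Big(\sum_s|a_s|^p\,\omega(s)^p\Big)^{1/p}<\infty,
\]
and let $J_n$ be the closed span of the elements of level at least $n$. Since
$1/\omega\le f$ and $\sum f\le1$, we have $\sum|a_s|\le\|a\|$. So the convolution
product of two elements of $J_0$ is defined, the zero of the semigroup being
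identified with the zero vector.

\begin{LEM}\label{lem algebra}
The space $J_0$ is a Banach algebra, each $J_n$ is a closed ideal, and
\[
\|ab\|\le\epsilon_n\|a\|\,\|b\|\qquad(a,b\in J_n).
\]
\end{LEM}

\begin{proof}
Let $a,b\in J_n$, and put $\alpha_s=|a_s|\omega(s)$ and
$\beta_t=|b_t|\omega(t)$. By (\ref{eq weight}), for $u\in\Sigma$,
\[
|(ab)_u|\,\omega(u)\le\sum_sf(s)\alpha_s\sum_{t:\,st=u}\beta_t
+\sum_tf(t)\beta_t\sum_{s:\,st=u}\alpha_s .
\]
For fixed $s$, the function $u\mapsto\sum_{t:\,st=u}\beta_t$ has $\ell^p$-norm at
most $\|b\|$, by (\ref{eq cancel}). Also
$\sum_sf(s)\alpha_s\le\frac12\epsilon_n\|a\|$. So the first term, as a function
of $u$, has $\ell^p$-norm at most $\frac12\epsilon_n\|a\|\,\|b\|$. The same holds
for the second. This proves the inequality, and the case $n=0$ shows that $J_0$
is a Banach algebra. The rule for the level of a product shows that $J_n$ is an
ideal.
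\end{proof}

Let $\A=\C1\oplus J_0$ be the unitization, with
$\|\lambda1+a\|=|\lambda|+\|a\|$. As a Banach space it is isomorphic to $\ell^p$.

It will be useful to write the elements of $J_n$, for $n\ge1$, as matrices
indexed by $\Zp^n$. Let $D_n$ be the closed subalgebra spanned by those
$t=[i',j',m]$ of level at least $n$ for which both $i'$ and $j'$ begin with $n$
zeros. For such $t$, and $i,j\in\Zp^n$, let $(i|t|j)$ be the element obtained by
replacing these two blocks of zeros by $i$ and $j$, respectively. Every element
of level at least $n$ has this form in exactly one way, and
\[
4^{|j|}\omega(t)\le4^{|j|}\omega\big((i|t|0)\big)\le\omega\big((i|t|j)\big)
\le4^{|j|}e^{\sqrt{|i|+|j|}}\,\omega(t).
\]
We may therefore define $(i|d|j)\in J_n$ for all $d\in D_n$, by linearity and
continuity. Note that $(0|d|0)=d$. Each $c\in J_n$ is an unconditionally
convergent sum $c=\sum_{i,j}(i|c_{ij}|j)$ with $c_{ij}\in D_n$, and
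\begin{equation}\label{eq entries}
\|c_{ij}\|\le4^{-|j|}\|c\|,\qquad
\Big\|\sum_i(i|c_{ij}|0)\Big\|\le4^{-|j|}\|c\|.
\end{equation}
For $d,d'\in D_n$, and $s$ of level less than $n$, we have
\begin{equation}\label{eq rules}
(i|d|j)(k|d'|l)=\delta_{jk}\,(i|dd'|l),\qquad
s\,(ks|d|l)=(k|d|l),\qquad (i|d|j)\,s=(i|d|js).
\end{equation}
The product $s(k'|d|l)$ is zero when $k'$ is not in the range of $s$, and
$(i|d|j)s$ is zero when $js$ is undefined.

We deal first with left modules.

\begin{LEM}\label{lem ideals}
Let $I$ be a non-zero closed ideal of $\A$. Then there is $n\ge1$ such that
$cc'\in I$ for all $c,c'\in J_n$.
\end{LEM}

\begin{proof}
Take a non-zero $a\in I$. Choose $s\in\Sigma\cup\{1\}$ whose coefficient $\kappa$
in $a$ is non-zero, and choose $\alpha,\beta\in\Omega$ with $\alpha s=\beta$. Let
$n\geq1$ be so large that $\alpha$ and $\beta$ vanish after the $n$th place, and
that the part $c$ of $a$ of level at least $n$ has $\|c\|<|\kappa|$. Let
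$j,k\in\Zp^n$ be the initial segments of $\alpha,\beta$. No other element of
$\Sigma\cup\{1\}$ takes $\alpha$ to $\beta$, so (\ref{eq rules}) gives
\[
(i|d|j)\,a\,(k|d'|l)=\big(i\,\big|\,d(\kappa1+c_{jk})d'\,\big|\,l\big)
\qquad(d,d'\in D_n;\ i,l\in\Zp^n).
\]
Now $\kappa1+c_{jk}$ is invertible in $\C1\oplus D_n$. Replacing $d'$ by
$(\kappa1+c_{jk})^{-1}d'$, we find that $(i|dd'|l)\in I$. Thus $I$ contains the
product of any two elements of $\Sigma$ of level at least $n$. Since $I$ is
closed, the result follows.
\end{proof}

\begin{THM}\label{thm left}
The Banach algebra $\A$ is left-primitive.
\end{THM}

\begin{proof}
For $\xi\in\ell^\infty(\Omega)$ put $(s\xi)(\alpha)=\xi(\alpha s)$, with value
$0$ where $\alpha s$ is undefined. Since $J_0\subseteq\ell^1(\Sigma)$, this makes
$\ell^\infty(\Omega)$ a left $\A$-module. Let
\[
\xi(\alpha)=2^{-|\alpha|},\qquad
z_n=\sum_{i\in\Zp^n}2^{1-|i|}\,[i,0,1].
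\]
The series for $z_n$ converges absolutely in $J_n$, because
$\omega([i,0,1])=4\exp\sqrt{|i|+1+L_n}$. Moreover
\[
(z_n\xi)(i,k,\gamma)=2^{1-|i|}\,\xi(0,k+1,\gamma)=\xi(i,k,\gamma),
\]
so that $z_n\xi=\xi$ for every $n$.

Let $L$ be a maximal left ideal containing the proper left ideal $\{a:a\xi=0\}$.
Then $1-z_n^2\in L$ for every $n$. The annihilator of the irreducible module
$\A/L$ is a closed ideal contained in $L$. If it were non-zero it would contain
some $z_n^2$, by Lemma~\ref{lem ideals}, and then $1\in L$. So $\A/L$ is
faithful.
\end{proof}

We now come to the right modules, where Lemma~\ref{lem uniform} is used.

\begin{THM}\label{thm right}
Every irreducible right $\A$-module is annihilated by one of the ideals $J_n$.
Hence $\A$ is not right-primitive.
\end{THM}

\begin{proof}
Suppose that $M$ is an irreducible right module with $MJ_n\neq(0)$ for every $n$.
Fix a non-zero $v\in M$. The submodule $\{w:wJ_n=(0)\}$ is proper, hence zero,
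and so $vJ_n=M$ for every $n$. Choose $a\in J_0$ with $va=v$, and fix an integer
$n\ge\max\{1,\|a\|\}$. Write $a=b+c$, where $b$ is the part of level less than
$n$. Then
\[
b\in\Gamma_n(n),\qquad c\in J_n,\qquad\|c\|\le n,\qquad v-vb=vc .
\]

Let $\rho$ be a linear functional on $M$ of norm at most $1$. For $w\in M$ and
$d\in D_n$, define a function on $\Zp^n$ by
\[
F_{w,d}(i)=\rho\big(w\,(i|d|0)\big).
\]
We first check that $F_{v,d}$ decays fast enough for Lemma~\ref{lem uniform} to
apply. Choose $c'\in J_n$ with $v=vc'$. By (\ref{eq rules}),
$c'(j|d|0)=\big(\sum_i(i|c'_{ij}|0)\big)d$. So (\ref{eq entries}) gives
$|F_{v,d}(j)|\le4^{-|j|}\|v\|\,\|c'\|\,\|d\|$, whence
\[
\|F_{v,d}\|_{(3)}\le4^n\|v\|\,\|c'\|\,\|d\|.
\]
In particular, the number
\[
\mu=\sup\{\|F_{v,d}\|_{(2)}:d\in D_n,\ \|d\|\le1\}
\]
is finite, and $|F_{v,d}(i)|\le2^{-|i|}\mu\|d\|$ for all $i$ and $d$.

Let $\|d\|\le1$. By (\ref{eq rules}), $F_{vs,d}=F_{v,d}\,s$ for each $s$ of level
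less than $n$. Summing, we get $F_{vb,d}=F_{v,d}\,b$, and therefore
\[
F_{v,d}\,(1-b)=F_{vc,d}.
\]
Again by (\ref{eq rules}), $F_{vc,d}(j)=\sum_iF_{v,\,c_{ij}d}(i)$.
Lemma~\ref{lem algebra} and (\ref{eq entries}) give
$\|c_{ij}d\|\le n\epsilon_n4^{-|j|}$. Hence
\[
\|F_{vc,d}\|_{(3)}\le n\epsilon_n\mu\sum_{i,j\in\Zp^n}2^{-|i|}(3/4)^{|j|}
=n\,8^n\epsilon_n\,\mu .
\]
Lemma~\ref{lem uniform} and (\ref{eq eps}) now give
$\|F_{v,d}\|_{(2)}\le\frac12\mu$. Taking the supremum over $d$, we conclude that
$\mu=0$.

Since $\rho$ was arbitrary, $v(i|d|0)=0$ for all $i$ and $d$. But
$(i|d|j)(j|d'|l)=(i|d|0)(0|d'|l)$, so $v$ is annihilated by the product of any
two elements of $J_n$. As $vJ_n=M$, this means that $MJ_n=(0)$, a contradiction.
\end{proof}

It remains to reduce the number of generators to two. Let $\mathcal{M}$ be the
space of matrices $a=(a_{kl})_{k,l\ge1}$ with entries in $\A$ and
\[
\|a\|=\Big(\sum_{k,l}\big(2^{k+l}\|a_{kl}\|\big)^p\Big)^{1/p}<\infty .
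\]
Minkowski's inequality gives $\|ab\|\le\sum_{j\ge1}4^{-j}\|a\|\,\|b\|$ for the
matrix product, so $\mathcal{M}$ is a Banach algebra. Let
$\B=\C1\oplus\mathcal{M}$ be its unitization. We write $e_{kl}$ for the matrix
units.

\begin{THM}\label{thm main}
Let $1\le p<\infty$. The unital Banach algebra $\B$ is generated by two elements
and is isomorphic to $\ell^p$ as a Banach space. It is left-primitive but not
right-primitive.
\end{THM}

\begin{proof}
The space $\mathcal{M}$ is an $\ell^p$-sum of copies of $\A$, so $\B$ is
isomorphic to $\ell^p$.

Choose $a_1,a_2,\dots\in\A$, of norm at most $\frac12$, with dense linear span.
Put
\[
d=\sum_{k\ge1}8^{-k}(1+a_k)e_{kk},\qquad
u=\sum_{k\ge1}8^{-k}(e_{k,k+1}+e_{k+1,k}).
\]
Let $\Delta$ be the union of $\{0\}$ and the disjoint discs
$\{\lambda:|\lambda-8^{-k}|\le\frac128^{-k}\}$. For $\lambda\notin\Delta$,
\[
(\lambda-d)^{-1}=\lambda^{-1}1+\sum_k
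\Big(\big(\lambda-8^{-k}(1+a_k)\big)^{-1}-\lambda^{-1}\Big)e_{kk},
\]
and the series converges absolutely in $\B$. Since $\C\setminus\Delta$ is
connected, these resolvents lie in the closed unital subalgebra generated by $d$.
Integrating round the $k$th disc shows that $e_{kk}$ lies there too. Multiplying
$u$ on both sides by these idempotents produces $e_{k,k+1}$ and $e_{k+1,k}$, and
hence all the matrix units. From $e_{kk}d$ we then obtain every $a_ke_{lm}$. So
$d$ and $u$ generate $\B$.

Put $e=e_{11}$, and identify $e\B e$ with $\A$. If $M$ were a faithful
irreducible right $\B$-module, then $Me$ would be a faithful irreducible right
$\A$-module. This is impossible by Theorem~\ref{thm right}.

By Theorem~\ref{thm left}, $\A$ has a maximal left ideal $L$ which contains no
non-zero ideal. The left ideal $L_1=\B L+\B(1-e)$ is proper, since $eL_1e=L$. Let
$L_2$ be a maximal left ideal of $\B$ containing $L_1$. Then $e\notin L_2$, and
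so $L_2\cap\A=L$. Suppose that an ideal $I\subseteq L_2$ contains the element
$b=\lambda1+(a_{kl})$. The ideal $eIe$ of $\A$ lies in $L$, so it is zero. Hence
\[
0=e_{1k}\,b\,e_{l1}=(\lambda\delta_{kl}+a_{kl})e\qquad(k,l\ge1).
\]
Since $a_{kk}\to0$, this forces $b=0$. Thus $\B/L_2$ is a faithful irreducible
left module.
\end{proof}

\begin{COR}
There are two bounded operators on a separable Hilbert space which generate a
norm-closed unital algebra that is left-primitive but not right-primitive.
\end{COR}

\begin{proof}
Give $\mathcal{B}_2$ an equivalent Hilbert space norm. Since the algebra is
unital, its left regular representation is a topological isomorphism onto a
closed algebra of operators on this Hilbert space.
\end{proof}

\begin{RMK}
The operator algebra in the Corollary is the commutant of the right
multiplications, so it is even weakly closed. Our construction depends on the
weight. We do not know whether an unweighted semigroup algebra $\ell^1(S)$ can be
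primitive on one side only.
\end{RMK}

\section{Appendix: the two completions of Irving's algebra}\label{sec appendix}

Let $W$ be the Wiener algebra on the unit circle $\T$, let $y(\zeta)=\zeta$, and
let $\sigma(\zeta)=\zeta^2$. For $R=W$ or $R=C(\T)$, let $E$ be the Banach
algebra of sums $\sum_{m\ge0}x^m\phi_m$, with $\phi_m\in R$ and with finite norm
$\sum\|\phi_m\|_R$. The product is given by
\[
x^m\phi\;x^n\psi=x^{m+n}(\phi\circ\sigma^n)\,\psi .
\]
The two choices of $R$ give the algebras $A=\ell^1(S)$ and $B$ of \cite{CDM}. We
treat them together.

\begin{LEM}\label{lem homogeneous}
Let $M$ be an irreducible right $E$-module which is not faithful. Then
$Mx^m\phi=(0)$ for some $m\ge0$ and some non-zero $\phi\in R$.
\end{LEM}

\begin{proof}
Suppose first that $M(1-y^q)$ is not dense in $M$ for some $q\ge1$. The
continuous functionals which vanish on it form a non-zero space on which $y$ acts
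with $y^q=1$. So there are a continuous $\rho\ne0$ and a $q$th root of unity
$\alpha$ with $\rho(wy)=\alpha\rho(w)$ for all $w$. Then
$\rho(w\psi)=\psi(\alpha)\rho(w)$ for all $\psi\in R$, and hence
\[
\rho\big(w(1-y^q)x^n\psi\big)=\rho\big(wx^n(1-y^{2^nq})\psi\big)=0 .
\]
Thus $w(1-y^q)E\ne M$ for every $w$. By irreducibility, $M(1-y^q)=(0)$.

Otherwise $M(1-y^q)$ is dense for every integer $q\ne0$. Since all powers of $y$
have norm $1$, it follows that $N^{-1}\sum_{k=0}^{N-1}wy^{qk}\to0$ for all
$w\in M$ and $q\neq 0$. Let $a=\sum x^n\phi_n$ annihilate $M$, with
$\phi_m\neq0$. For $w\in M$, dominated convergence gives
\[
0=\frac1N\sum_{k=0}^{N-1}w\,y^{-k}a\,y^{2^mk}
=\sum_nwx^n\phi_n\,\frac1N\sum_{k=0}^{N-1}y^{(2^m-2^n)k}
\longrightarrow wx^m\phi_m\qquad(N\to\infty).\qedhere
\]
\end{proof}

\begin{THM}\label{thm AB}
The algebras $A$ and $B$ are right-primitive.
\end{THM}

\begin{proof}
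Identify $e^{2\pi i\theta}$ with $\theta\in[0,1)$, so that $\sigma$ deletes the
first binary digit. A binary word of length $l$ determines a closed dyadic arc of
length $2^{-l}$. For $n\ge0$, let $u_n$ be a word which contains every word of
length $n$, and put
\[
w_n=01\,u_n\,0\,1^{n+1},
\]
where $1^{n+1}$ denotes a run of $n+1$ ones. Let $l_n$ be the length of $w_n$,
and let $I_n=\theta_n+2^{-l_n}[0,1]$ be its arc. Let $\chi_n$ be the sum of the
two triangle functions of height $1$ and half-width $2^{-l_n}/4$ with centres
$\theta_n+2^{-l_n}/4$ and $\theta_n+2^{-l_n}/2$. Then $\chi_n$ vanishes off the
interior of $I_n$, and equals $1$ at each point whose expansion begins with
$w_n01$. A triangle function of height $1$ has Wiener norm $1$, so
$\|\chi_n\|_R\le2$. Put
\[
z_n=x^{l_n}\chi_n,\qquad a=\sum_{n\geq0}2^{1-n}z_n,\qquad
a_N=\sum_{n<N}2^{1-n}z_n .
\]

Let $\nu(i)$ be the exponent of the largest power of $2$ dividing $i$. Let
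$\theta$ be the point with expansion $w_{\nu(1)}w_{\nu(2)}w_{\nu(3)}\cdots$, and
put $t_i=l_{\nu(1)}+\dots+l_{\nu(i)}$, with $t_0=0$. Make $\ell^\infty(\Zp)$ a
right $E$-module by
\[
(\xi x)(k)=\xi(k+1),\qquad(\xi\phi)(k)=\xi(k)\,\phi(\sigma^k\theta).
\]
Let $e_i$ be the point mass at $t_i$. The vector $e_iz_n$ can be non-zero only if
the first $t_i$ digits of $\theta$ end with $w_n$. Comparing the final runs of
ones, we see that this requires $i\ge1$ and $n=\nu(i)$. Hence
\begin{equation}\label{eq code}
e_iz_{\nu(i)}=e_{i-1}\quad(i\geq 1),\qquad
e_iz_n=0\quad\text{in all other cases}.
\end{equation}
Put $\beta_i=2^{\nu(1)+\dots+\nu(i)-i}$. Since $\nu(i!)\le i$, we have
$0<\beta_i\le1$. So the pointwise sum $\xi=\sum_{i\ge0}\beta_ie_i$ is a non-zero
element of $\ell^\infty(\Zp)$. From (\ref{eq code}) and
$2^{1-\nu(i)}\beta_i=\beta_{i-1}$ we get $\xi a=\xi$. Also $e_ia_N=0$ whenever
$2^N$ divides $i$. Any $2^N$ consecutive integers include such an $i$, and so
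$\xi a_N^{2^N}=0$.

Let $K$ be a maximal right ideal containing $\{b:\xi b=0\}$. In the irreducible
module $M=E/K$, the non-zero vector $v=1+K$ satisfies
\begin{equation}\label{eq vector}
va=v,\qquad va_N^{2^N}=0\quad(N\ge1).
\end{equation}
Suppose that $M$ is not faithful, and take $m$ and $\phi$ as in
Lemma~\ref{lem homogeneous}. Choose a word $u$ on whose arc $\phi$ has no zero.
For every large $n$, the word $u$ occurs in $w_n$ after some number $k$ of
digits, with $l_n-k\ge m$. Then $\eta=\phi\circ\sigma^k$ has no zero on $I_n$.
Let $\tau\in W$ be the distance to $I_n$. By Wiener's lemma (or trivially, when
$R=C(\T)$), the function $\psi=\chi_n\bar\eta/(|\eta|^2+\tau)$ belongs to $R$.
Since $\eta\psi=\chi_n$, we have
\[
z_n=x^{l_n-k}\phi\;x^k\psi ,
\]
and so $Mz_n=(0)$. Thus $va_N=va=v$ for large $N$, which contradicts
(\ref{eq vector}).
\end{proof}

It was conjectured in \cite[Section 2]{CDM} that every irreducible right
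$B$-module of dimension greater than $1$ is one of the modules $C(K)$, where $K$
is a minimal non-empty compact subset of $\T$ with $\sigma(K)\subseteq K$. None
of those modules is faithful, so Theorem~\ref{thm AB} disproves the conjecture.
The same minimal sets do, however, answer the accompanying question about left
modules.

\begin{THM}
Each of $A$ and $B$ has an infinite-dimensional irreducible left module which is
not faithful.
\end{THM}

\begin{proof}
Let $K$ be an infinite minimal set as above; such sets exist (see
\cite[Section 2]{CDM}). Then $K\ne\T$, so the elements of $E$ whose coefficients
all vanish on $K$ form a non-zero closed ideal $I$. In the right $E/I$-module
$C(K)$, the element $x$ acts by composition with $\sigma$ and fixes the
constants. Hence $1-x$ is not invertible in $E/I$. It is a limit of the
invertible elements $1-tx$ $(0<t<1)$, so it is not left invertible either. Taking
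a maximal left ideal which contains it, we get an irreducible left $E/I$-module
$V$ in which $x$ fixes a non-zero vector.

Suppose that $V$ is finite-dimensional. For $\lambda\notin K$, the function
$(y-\lambda)^{-1}$ agrees on $K$ with a smooth function, so $y-\lambda$ is
invertible in $E/I$. Thus the eigenvalues of $y$ on $V$ lie in $K$. The relation
$yx=xy^2$ shows that $x$ maps the generalized $\lambda$-eigenspace of $y$ into
the generalized $\lambda^2$-eigenspace. Since $x$ is not nilpotent on $V$, there
is $\lambda$ such that all of $\lambda,\lambda^2,\lambda^4,\dots$ are
eigenvalues. They form a finite $\sigma$-invariant subset of $K$, contrary to
minimality.
\end{proof}

\end{document}
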